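\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\la}{\longrightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\oa}{\mathbin{+_1}}
\newcommand{\ob}{\mathbin{+_2}}
\newcommand{\blk}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{An elementary approach to the commutator biextension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Breen, the commutator of a group-like monoidal groupoid is a weak biextension. It is an alternating biextension when a certain trilinear map vanishes, and a trivialization of this alternating biextension trivializes the groupoid. We give a short self-contained proof, which also covers the version for stacks. The compatibility of the two laws and the alternating structure are read off from one formula. The last assertion is obtained by splitting an extension of a free abelian group.
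\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A central extension of an abelian group $B$ by an abelian group $A$ has a commutator pairing $B\times B\to A$. This pairing is bilinear and alternating, and it vanishes exactly when the extension is commutative. One degree higher, the extension is replaced by a $gr$-category $\cc$, that is, a monoidal groupoid with invertible objects, for which $\pi_0(\cc)=B$ and $\Aut(I)=A$. The pairing is then replaced by Deligne's commutator \cite{De91}, the $A$-torsor $E$ on $B\times B$ formed by the arrows $YX\to XY$. We will prove the following description of $E$, due to L.~Breen (\cite{Br99}, propositions 3.1, 4.1, 5.1 and corollaries 5.3, 6.1). Its terms are defined in \S\S\ref{s:cat}--\ref{s:biext}.

\begin{theorem}\label{main}
Let $\cc$ be a $gr$-category, or a $gr$-stack on a site. Suppose that $B=\pi_0(\cc)$ is abelian and acts trivially on $A=\Aut(I)$.
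\begin{enumerate}
\item[(i)] The commutator $E$ is a weak biextension of $B\times B$ by $A$.
\item[(ii)] The alternation $\varphi:B^3\to A$ of the associativity cocycle of $\cc$ is trilinear and alternating, and $E$ is a biextension if and only if $\varphi=1$.
\item[(iii)] If $\varphi=1$, the identity arrows $XX\to XX$ make $E$ an alternating biextension.
\item[(iv)] The trivializations of this alternating biextension are the strict Picard structures on $\cc$. If $\cc$ is a category and such a trivialization exists, then $\cc$ is trivial.
\end{enumerate}
\end{theorem}

In \cite{Br99} each assertion calls for a different tool. The first is proved with non-strict forms of the Kapranov--Voevodsky polyhedra, and the second with the Pontrjagin product. The third passes through anti-symmetric biextensions and a criterion drawn from the derived functor of $\Lambda^2$. For categories, cocycle verifications of (i) and (iii) are also indicated there. The fourth assertion relies on Deligne's classification of strict Picard categories by $\mathrm{Ext}^2(B,A)$ (\cite{De73}, \S1.4). The construction has since been used and extended by Osipov and Zhu \cite{OZ} and by Aldrovandi and Gunjal \cite{AG}, and Davydov and Simmons \cite{DS} study the kernel of the alternation map for finite $B$ by means of cocycles and Drinfeld centres. The triviality of strict Picard categories also follows from the Eilenberg--Mac Lane computation of $H^4(K(B,2),A)$ \cite{EM,JS}, which Galindo \cite{Ga} has recently approached by a reduction to cyclic groups and a passage to the limit.

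\medskip
None of these tools is needed here. We define $E$ without choosing representative objects, so that it is visibly unchanged when $\cc$ is made strictly associative. Both sides of the compatibility axiom then become the same composite (\ref{master}) of three arrows. The map $\varphi$ is the ordinary commutator pairing of a central extension. The alternating structure comes from the case of (\ref{master}) in which the middle arrow is an identity and the outer ones cancel. Finally, the arrows of a strict Picard category, taken up to permutation of factors, generate an abelian group of which $A$ is a direct factor, and a projection onto $A$ yields the trivializing functor. Beyond the definitions, we use only Mac Lane's strictification, whose proof is recalled, and the fact that a subgroup of a free abelian group is free. The analogous theory for monoidal $2$-categories (\cite{Br99}, \S\S7--8) is not treated.

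\medskip
Several of the ingredients are classical. In a strict category the two laws of $E$ are the two compositions of squares in Ehresmann's double category of quintets \cite{Eh,BS}. Breen himself strictifies in \cite{Br98}, \S1, in order to study the quadratic map of a braided groupoid, and the case of (\ref{master}) that expands the self-braiding of a product occurs there. In \S\ref{s:triv}, the sorting argument is the usual one for symmetric coherence, in the form of Newman's diamond lemma \cite{Ne}, and the idea of working over a free abelian group is taken from \cite{De73}.

\section{Monoidal groupoids and words}\label{s:cat}

Let $\cc$ be a small $gr$-category with unit $I$ and associativity isomorphisms $\alpha:X(YZ)\to(XY)Z$. Stacks are postponed to \S\ref{s:stack}. We write $XY$ for $X\otimes Y$, and $Xu$, $uX$ for $1_X\otimes u$, $u\otimes1_X$. The classes in $B$ of objects $X,Y,\dots$ are denoted by $x,y,\dots$. The group $B$ is written additively and the abelian group $A$ multiplicatively.

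An element $a\in A$ acts on arrows by $au=a\otimes u$, where $IX$ is identified with $X$. Since tensoring with an object is an equivalence, every non-empty set $\Hom(X,Y)$ is an $A$-torsor. The assumption of theorem \ref{main}, which is in force from now on, reads as follows.

\begin{hypothesis}\label{hyp}
The group $B$ is abelian, and $1_X\otimes a=a\otimes1_X$ in $\Aut(X)$ for all $X$ and all $a\in A$.
\end{hypothesis}
The elements of $A$ therefore behave as scalars:
\begin{equation}\label{scalar}
(av)\circ u=v\circ(au)=a(v\circ u),\qquad (au)\otimes v=u\otimes(av)=a(u\otimes v).
\end{equation}

A \emph{strict Picard structure} on $\cc$ is a natural family of arrows $c(X,Y):YX\to XY$ which satisfies the two hexagon axioms, together with $c(Y,X)=c(X,Y)^{-1}$ and $c(X,X)=1$. Let $\mathcal T(B,A)$ be the groupoid whose objects are the elements of $B$, with automorphism group $A$ at each object and no other arrows. It is a strict Picard category for the product given by the laws of $B$ and $A$, all constraints being identities. We call $\cc$ \emph{trivial} if there is a monoidal equivalence $\cc\to\mathcal T(B,A)$ inducing the identity on $B$ and on $A$.

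\begin{lemma}[Mac Lane \cite{ML}, XI.3]\label{strict}
Every monoidal category is monoidally equivalent to a strict one whose monoid of objects is free.
\end{lemma}
\begin{proof}
Take as objects the finite words $U$ whose letters are objects of the given category. Put $|\emptyset|=I$, $|XU|=X\otimes|U|$ and $\Hom(U,V)=\Hom(|U|,|V|)$. Define $m_{U,V}:|UV|\to|U|\otimes|V|$ by taking the unit constraint for $m_{\emptyset,V}$ and setting $m_{XU,V}=\alpha\circ(Xm_{U,V})$. Then
\[
\alpha\circ(1\otimes m_{V,W})\circ m_{U,VW}=(m_{U,V}\otimes1)\circ m_{UV,W}
\]
by induction on the length of $U$: the initial case is the compatibility of $\alpha$ with the unit, and the inductive step is the pentagon for $X,|U|,|V|,|W|$. A similar induction shows that $m_{U,\emptyset}$ is the unit constraint. Concatenation of words, together with the tensor product of arrows conjugated by $m$, is thus a strict monoidal structure, and $(|\cdot|,m)$ is a monoidal equivalence.
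\end{proof}

\section{Biextensions and alternating structures}\label{s:biext}

This section contains only definitions, taken from \cite{Br87} and \cite{Br99}, \S2. A \emph{weak biextension} of $B\times B$ by $A$ is an $A$-torsor $E$ on $B\times B$ with two associative partial laws
\[
\oa:E_{x,y}\times E_{x',y}\la E_{x+x',y},\qquad
\ob:E_{x,y}\times E_{x,y'}\la E_{x,y+y'}
\]
which are $A$-equivariant in each argument and compatible with each other. Compatibility means that
\begin{equation}\label{compat}
(u\oa v)\ob(u'\oa v')=(u\ob u')\oa(v\ob v')=:\blk{u}{v}{u'}{v'}
\end{equation}
for $u\in E_{x,y}$, $v\in E_{x',y}$, $u'\in E_{x,y'}$ and $v'\in E_{x',y'}$.

By equivariance, the translations of the semigroup $E_{\bullet,y}=\coprod_xE_{x,y}$ are bijective. It is therefore a group under $\oa$, and a central extension of $B$ by $A$. The same holds for $E_{x,\bullet}$ under $\ob$. We denote the inverses in these groups by $-_1$ and $-_2$. When both laws are commutative, $E$ is a \emph{biextension}.

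Let $E$ be a biextension. The contracted products $F_{x,y}=E_{y,x}\wedge E_{x,y}$ form another one, whose first law is
\[
(v\wedge w)\oa(v'\wedge w')=(v\ob v')\wedge(w\oa w')
\]
and whose second law is obtained by exchanging the indices $1$ and $2$. A section $t(x)\in E_{x,x}$ of $E$ over the diagonal determines a section $\delta t$ of $F$ by the rule
\begin{equation}\label{delta}
\delta t(x,y)=v\wedge w\quad\Longleftrightarrow\quad t(x+y)=\blk{t(x)}{v}{w}{t(y)}.
\end{equation}

\begin{definition}\label{alt}
An alternating structure on a biextension $E$ is a section $t$ of $E$ over the diagonal such that
\begin{enumerate}
\item[(a)] $\delta t$ is additive in each variable;
\item[(b)] $t(-x)=-_2(-_1t(x))$ for all $x$.
\end{enumerate}
A trivialization of $(E,t)$ is a section $c$ of $E$ which is additive in each variable and satisfies $c(x,x)=t(x)$.
\end{definition}

\begin{remark}{\rm
Conditions (a) and (b) say that $t$ respects the cube structure and the symmetry of the diagonal torsor, so this is definition 2.1 of \cite{Br99}. Indeed, suppose that $E=A\times B\times B$, with laws given by cocycles $g$ and $h$, and let $\tau(x)\in A$ be the coordinate of $t(x)$. The coordinate of $\delta t(x,y)$ is
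\[
\frac{\tau(x+y)}{\tau(x)\,\tau(y)\,g(x,y;x)\,g(x,y;y)\,h(x+y;x,y)},
\]
and that of $-_2(-_1t(x))$ is $\tau(x)\,g(x,-x;x)/h(-x;x,-x)$. With these values, (a) and (b) become equations (2.11) and (2.9) of \cite{Br99}.}
\end{remark}

\section{The two laws on the commutator}\label{s:weak}

For objects $X,Y$ of $\cc$, put $E(X,Y)=\Hom(YX,XY)$. This set is non-empty because $B$ is abelian, so it is an $A$-torsor. Arrows $p:X\to X_1$ and $q:Y\to Y_1$ define a \emph{transport} map
\begin{equation}\label{transport}
E(X,Y)\la E(X_1,Y_1),\qquad u\longmapsto(p\otimes q)\circ u\circ(q\otimes p)^{-1}.
\end{equation}
Other choices of $p$ and $q$ differ from these by scalars, which cancel by (\ref{scalar}). The torsors $E(X,Y)$ with $X,Y$ in given classes $x,y$ are thus canonically identified with a single torsor $E_{x,y}$. This defines the \emph{commutator} $E$ of $\cc$.

For $u\in E(X,Y)$, $v\in E(X',Y)$ and $u'\in E(X,Y')$, the sums $u\oa v$ and $u\ob u'$ are respectively the composites
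\begin{gather*}
Y(XX')\simeq(YX)X'\xrightarrow{uX'}(XY)X'\simeq X(YX')\xrightarrow{Xv}X(X'Y)\simeq(XX')Y,\\
(YY')X\simeq Y(Y'X)\xrightarrow{Yu'}Y(XY')\simeq(YX)Y'\xrightarrow{uY'}(XY)Y'\simeq X(YY').
\end{gather*}
We also put
\[
u^*=u^{-1}\in E(Y,X),\qquad t(x)=1_{XX}\in E(X,X).
\]
These four constructions commute with transport, by the functoriality of $\otimes$ and the naturality of $\alpha$, so they are well defined on $E$. They are preserved by monoidal equivalences, since these preserve composition, $\otimes$ and $\alpha$. By lemma \ref{strict} we may therefore assume, unless the contrary is stated, that $\cc$ is strict. The laws are then
\begin{equation}\label{laws}
u\oa v=(Xv)\circ(uX'),\qquad u\ob u'=(uY')\circ(Yu').
\end{equation}
Inverting the first composite shows that the involution $*$ exchanges them:
\begin{equation}\label{star}
(u\oa v)^*=u^*\ob v^*.
\end{equation}

\begin{proposition}\label{weak}
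The commutator $E$ is a weak biextension of $B\times B$ by $A$.
\end{proposition}
\begin{proof}
Equivariance follows from (\ref{scalar}). For $w\in E(X'',Y)$, both bracketings of $u\oa v\oa w$ are equal to $(XX'w)\circ(XvX'')\circ(uX'X'')$. Hence $\oa$ is associative, and so is $\ob$ by (\ref{star}). For $v'\in E(X',Y')$, formulas (\ref{laws}) give
\begin{align*}
(u\oa v)\ob(u'\oa v')&=(XvY')\circ(uX'Y')\circ(YXv')\circ(Yu'X'),\\
(u\ob u')\oa(v\ob v')&=(XvY')\circ(XYv')\circ(uY'X')\circ(Yu'X').
\end{align*}
In each line the two middle factors compose to $u\otimes v'$. This proves (\ref{compat}), with the common value
\begin{equation}\label{master}
\blk{u}{v}{u'}{v'}=(XvY')\circ(u\otimes v')\circ(Yu'X').
\end{equation}
\end{proof}

\section{The obstruction to commutativity}\label{s:phi}

Let $\varphi(-,-,z)$ be the commutator pairing of the central extension $E_{\bullet,z}$, so that
\[
u\oa v=\varphi(x,y,z)\,(v\oa u)\qquad(u\in E_{x,z},\ v\in E_{y,z}).
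\]

\begin{proposition}\label{phi}
The map $\varphi$ is trilinear and alternating, and each of the two laws of $E$ is commutative if and only if $\varphi=1$. If $f$ is an associativity cocycle of $\cc$, then
\begin{equation}\label{altf}
\varphi(x,y,z)=\frac{f(x,y,z)\,f(y,z,x)\,f(z,x,y)}{f(y,x,z)\,f(x,z,y)\,f(z,y,x)}.
\end{equation}
\end{proposition}
\begin{proof}
By definition, $\oa$ is commutative if and only if $\varphi=1$. The same is true of $\ob$ by (\ref{star}).

As a commutator pairing, $\varphi$ is bilinear in $(x,y)$ and satisfies $\varphi(x,x,z)=1$. Now exchange the two columns of a matrix (\ref{compat}) with entries in $E_{x,z},E_{y,z},E_{x,z'},E_{y,z'}$. Computed by rows, the ratio of the two values is $\varphi(x,y,z)\varphi(x,y,z')$. Computed by columns, it is $\varphi(x,y,z+z')$. Thus $\varphi$ is trilinear.

For $u\in E(X,Y)$ we have
\[
t(y)\oa u=Yu\in E(YX,Y),\qquad u\oa t(y)=uY\in E(XY,Y).
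\]
Transport along $p=u$ and $q=1_Y$ takes the first element to $(uY)\circ(Yu)\circ(Yu)^{-1}$, which is the second. Hence $\varphi(x,y,y)=1$. A trilinear map which vanishes whenever two adjacent arguments agree is alternating.

It remains to express $\varphi$ in terms of $f$, and for this $\cc$ need not be strict. Recall that $f$ is defined by choosing objects $X_x$ and arrows $\mu_{x,y}:X_xX_y\to X_{x+y}$. These identify every bracketed product of $X_x,X_y,X_z$ with $X_{x+y+z}$, and $f(x,y,z)$ is the scalar into which they turn $\alpha:X_x(X_yX_z)\to(X_xX_y)X_z$. Put $d_{x,z}=\mu_{x,z}^{-1}\circ\mu_{z,x}\in E_{x,z}$. Of the five arrows which define $d_{x,z}\oa d_{y,z}$, the two which involve $d$ become identities under these identifications, and the other three give
\[
d_{x,z}\oa d_{y,z}=f(z,x,y)\,f(x,z,y)^{-1}f(x,y,z)\;d_{x+y,z},
\]
as in \cite{Br99}, remark 3.2. Exchanging $x$ and $y$ and dividing yields (\ref{altf}).
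\end{proof}

\section{The commutator on the diagonal}\label{s:alt}

In (\ref{master}), take $Y=X$ and $Y'=X'$, let $u$ and $v'$ be identities, and let $u'=v^*$. The right-hand side becomes $(XvX')\circ(Xv^{-1}X')$, the identity of $XX'XX'$. Renaming $x'$ as $y$, we obtain
\begin{equation}\label{diag}
t(x+y)=\blk{t(x)}{v}{v^*}{t(y)}\qquad\text{for every }v\in E_{y,x}.
\end{equation}

\begin{proposition}\label{alternating}
If $\varphi=1$, then $t$ is an alternating structure on the biextension $E$.
\end{proposition}
\begin{proof}
By (\ref{delta}) and (\ref{diag}), $\delta t(x,y)=v\wedge v^*$ for every $v\in E_{y,x}$. Since $*$ exchanges the two laws,
\[
(v\wedge v^*)\oa(w\wedge w^*)=(v\ob w)\wedge(v\ob w)^*,
\]
and likewise with the indices exchanged. This is condition (a).

Let $e_y$ be the neutral element of $E_{\bullet,y}$. It is represented by $1_Y\in E(I,Y)$, so $e_x\ob e_{-x}=e_0=t(0)$. On the other hand, (\ref{diag}) with $y=-x$ and $v=-_1t(x)$ reads
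\[
t(0)=e_x\ob\bigl(v^*\oa t(-x)\bigr).
\]
Cancelling $e_x$ gives $v^*\oa t(-x)=e_{-x}$, that is, $t(-x)=-_1(v^*)$. We now apply $*$, which fixes $t(-x)$, and find $t(-x)=-_2v$. This is condition (b).
\end{proof}

\section{Trivializations of the commutator}\label{s:triv}

\begin{proposition}\label{picard}
If $\cc$ has a strict Picard structure, then $\varphi=1$. When $\varphi=1$, the strict Picard structures on $\cc$ are exactly the trivializations of $(E,t)$.
\end{proposition}
\begin{proof}
A section of $E$ is a family $c(X,Y):YX\to XY$ which is invariant under transport, in other words a natural family. Its additivity for the two laws is the pair of hexagon axioms. An additive section splits each central extension $E_{\bullet,z}$, so its existence forces $\varphi=1$. The condition $c(x,x)=t(x)$ says that $c(X,X)=1$. Finally, a trivialization satisfies
\[
t(x+y)=c(x+y,x+y)=\blk{t(x)}{c(y,x)}{c(x,y)}{t(y)},
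\]
and comparison with (\ref{diag}) gives the remaining axiom $c(x,y)=c(y,x)^*$.
\end{proof}

\begin{proposition}\label{split}
A $gr$-category $\cc$ with a strict Picard structure $c$ is trivial, by an equivalence which takes $c$ to the identity.
\end{proposition}
\begin{proof}
By lemma \ref{strict}, we may assume that $\cc$ is strict and that its objects are the words in an alphabet, which we order totally. An \emph{exchange} is an arrow $U\,c(X,Y)\,V:UYXV\to UXYV$ in which $X$ and $Y$ are letters. It is \emph{descending} if $Y>X$. A \emph{permutation} is a composite, possibly empty, of exchanges. Permutations are stable under inversion and tensor product, and by the hexagon axioms they include every $c(U,V)$.

\medskip
\noindent\emph{Step 1: there is at most one permutation between two words.}
A descending exchange lowers the number of inversions, so every maximal sequence of descending exchanges leads from a word $W$ to its sorted rearrangement. We claim that the composite $\sigma_W$ does not depend on the sequence. By induction on the number of inversions, it suffices to extend any two distinct first steps to descending sequences with the same composite. If the two steps occupy disjoint positions, they commute. Otherwise they occur in a subword $ZYX$ with $Z>Y>X$, and the naturality of $c$ gives
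\[
\bigl(c(X,Y)Z\bigr)\circ c(YX,Z)=c(XY,Z)\circ\bigl(Z\,c(X,Y)\bigr).
\]
By the hexagon axiom, the two sides are the required sequences
\[
ZYX\to YZX\to YXZ\to XYZ,\qquad ZYX\to ZXY\to XZY\to XYZ.
\]
Now any exchange $s:W\to W'$ is descending, or inverse to a descending exchange, or an identity, since $c(X,X)=1$. In each case $s=\sigma_{W'}^{-1}\circ\sigma_W$. The same formula therefore holds for every permutation.

\medskip
\noindent\emph{Step 2: a retraction onto $A$.}
Let $M$ be the set of arrows of $\cc$ modulo composition with permutations on either side. It is a monoid under $\otimes$, and it is commutative by the naturality of $c$. Let $L$ be the free abelian group on the alphabet. Summing the letters in the source and in the target of an arrow defines a homomorphism $\partial:M\to L\times L$.

The group $A$ acts simply transitively on each non-empty fibre of $\partial$. It acts transitively because two elements of a fibre have representatives with the same source and the same target. It acts freely because, in an equation $au=s'\circ u\circ s$, the permutations $s$ and $s'$ are automorphisms, and hence identities by step 1.

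It follows that $M$ is cancellative: if $m'n=mn$, then $\partial m'=\partial m$, so $m'=am$, and $a(mn)=mn$ forces $a=1$. Thus $M$ embeds in its abelian group of fractions $G$, and the kernel of $\partial:G\to L\times L$ consists of the fractions $am/m$, which form a copy of $A$. The image is a subgroup of a free abelian group, hence free, so there is a retraction $r:G\to A$. Viewed as a function on arrows, $r$ is unchanged by composition with permutations, and
\[
r(u\otimes v)=r(u)\,r(v),\qquad r(au)=a\,r(u).
\]

\medskip
\noindent\emph{Step 3: the trivializing functor.}
For $u:U\to V$ put $\rho(u)=r(u)/r(1_U)$. The function $\rho$ also satisfies the last two identities, and it is equal to $1$ on permutations. Naturality of $c$ and $c(V,V)=1$ give $Vu=(uV)\circ c(U,V)$. For $v:V\to W$ we deduce that
\[
v\otimes u=(vV)\circ(Vu)=\bigl((v\circ u)V\bigr)\circ c(U,V).
\]
Hence $r(v)\,r(u)=r(v\circ u)\,r(1_V)$, that is, $\rho(v\circ u)=\rho(v)\,\rho(u)$. Sending an object to its class and an arrow $u$ to $\rho(u)$ therefore defines a strict monoidal functor $\cc\to\mathcal T(B,A)$ which takes $c$ to the identity. It induces the identity on $B$ and is $A$-equivariant on arrows, so it is an equivalence.
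\end{proof}

Since $\mathcal T(B,A)$ has a strict Picard structure, the two propositions combine as follows.

\begin{corollary}
The $gr$-category $\cc$ is trivial if and only if $\varphi=1$ and the alternating biextension $(E,t)$ is trivial.
\end{corollary}
Theorem \ref{main} is now proved for categories.

\section{The case of monoidal stacks}\label{s:stack}

Let $\cc$ be a $gr$-stack on a site, with homotopy sheaves $B$ and $A$ satisfying hypothesis \ref{hyp}. Each fibre $\cc(S)$ satisfies (\ref{scalar}) with scalars in $A(S)$. For $X,Y\in\cc(S)$, let $E(X,Y)$ now denote the sheaf of arrows $YX\to XY$. It is locally non-empty because $B$ is abelian, so it is an $A$-torsor on $S$.

Objects with the same class in $B(S)$ are locally isomorphic. The resulting local transport maps (\ref{transport}) do not depend on the isomorphisms chosen, so they glue to a transitive system of isomorphisms of torsors. Since every section of $B$ lifts locally to an object, the $E(X,Y)$ descend to an $A$-torsor $E$ on $B\times B$. The operations $\oa$, $\ob$, $*$ and $t$ commute with transport and with restriction, so they descend as well.

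\begin{proposition}
Propositions \ref{weak}, \ref{phi}, \ref{alternating} and \ref{picard} hold for the $gr$-stack $\cc$, formula (\ref{altf}) being understood locally.
\end{proposition}
\begin{proof}
An equation between sections of $E$ may be checked locally. Each of the equations established in \S\S\ref{s:weak}--\ref{s:alt} involves finitely many sections, which we may therefore suppose represented by objects and arrows of a single fibre $\cc(S)$. The same is true of the finitely many choices $X_x$ and $\mu_{x,y}$ which enter into (\ref{altf}). We apply lemma \ref{strict} to this fibre. The group $\pi_0(\cc(S))$ need not be abelian, but in the calculations with arrows commutativity served only to ensure that the arrows exist, so these calculations apply unchanged. In particular $E_{\bullet,z}$ is a central extension of sheaves of groups, and its commutator pairing defines $\varphi$ as a morphism of sheaves. Lastly, a section of $E$ over $B\times B$ is a natural family $c(X,Y)$ compatible with restriction, so the proof of proposition \ref{picard} also applies.
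\end{proof}

This completes the proof of theorem \ref{main}.

\end{document}
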